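\documentclass[12pt,a4paper]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{prob}{Problem}
\newtheorem{lem}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{On additive bases whose representation function has bounded moments of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent For a set $A$ of nonnegative integers, let $r_{A}(n)$ count the
representations of $n$ as a sum of two elements of $A$. The set is a basis if
$r_{A}(n)\ge 1$ for every $n$. Erd\H{o}s and Tur\'an conjectured that the
representation function of a basis is unbounded, while Ruzsa showed that it can
be bounded in square mean. We construct a basis for which it is bounded in
$\alpha$-th power mean for every $\alpha\ge 1$, and even in exponential mean.
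The bound for the $\alpha$-th power mean holds on every subinterval of $[0,x]$
of length at least $(\log x)^{4\alpha+16}$. The proof is probabilistic.
\end{abstract}

\section{Introduction}

Let $\mathbb{N}$ be the set of nonnegative integers. For $A\subset\mathbb{N}$
and $n\in\mathbb{N}$, we write $r_{A}(n)$ for the number of ordered pairs
$(a,a')$ with
\[
a+a'=n,\qquad a\in A,\quad a'\in A.
\]
We call $A$ a basis (of order two) if $r_{A}(n)\ge 1$ for all $n\in\mathbb{N}$.
An interval $I$ always means a finite set of consecutive integers, and $|I|$ is
the number of its elements.

The Erd\H{o}s--Tur\'an conjecture \cite{ET} asserts that $r_{A}$ is unbounded
for every basis $A$. It is known that $r_{A}$ must take a value of at least $8$
\cite{BCC}. In the other direction, Erd\H{o}s \cite{E} found a random basis
for which $r_{A}(n)$ has the order of magnitude $\log n$; see \cite{D} for an
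explicit constant. Chen \cite{C2} found a basis with $r_{A}(n)=2$ on a set of
density one. In 1990, Ruzsa \cite{R} showed that the conjecture fails in square
mean: there is a basis satisfying
\begin{equation}\label{mean}
\sum_{n\le x}r_{A}(n)^{\alpha}=O(x)
\end{equation}
with $\alpha=2$. A different proof was given by Chen and Yang \cite{CY}. Ruzsa's
construction also shows that the conjecture fails in finite cyclic groups, where
the constant has been improved several times \cite{C1}, \cite{DSZ}.

Ruzsa's theorem rules out a proof of the conjecture by showing that the second
moment is unbounded. It leaves open whether some higher moment must be
unbounded. As far as we know, no basis satisfying (\ref{mean}) was known for any
$\alpha>2$. We settle this question for all $\alpha$ with a single set. We also
show that it is enough to average over intervals of polylogarithmic length,
which seems to be new for $\alpha=2$ as well.

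\begin{thm}
There exist a basis $A$ and constants $c,C>0$ with the following properties.
\begin{itemize}
\item[(i)] For every $\alpha\ge 1$ there is a constant $C(\alpha)$ such that
\[
\sum_{n\in I}r_{A}(n)^{\alpha}\le C(\alpha)|I|
\]
whenever $x\ge 16$ and $I\subset[0,x]$ is an interval with
$|I|\ge(\log x)^{4\alpha+16}$. In particular, (\ref{mean}) holds for every
$\alpha\ge 1$.
\item[(ii)] For every $x\ge 1$ and every positive integer $t$,
\[
|\{n\le x: r_{A}(n)\ge t\}|\le Cx\,t^{-ct}.
\]
In particular, $\sum_{n\le x}e^{\beta r_{A}(n)}=O(x)$ for every fixed $\beta>0$.
\end{itemize}
\end{thm}

The bound in (ii) has the shape of a Poisson tail. Since its left side is an
integer, it also gives $r_{A}(n)=O(\log n/\log\log n)$. A random set in the sense
of Erd\H{o}s and R\'enyi \cite{ER} with a bounded expected number of
representations misses a positive proportion of the sums. In our construction
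the basis property holds for algebraic reasons, for every outcome of the random
choices, and randomness is used only for the upper bounds.

We mention two questions that remain open. Theorem 1 does not decide the
Erd\H{o}s--Tur\'an conjecture, which is equivalent to the statement that no basis
satisfies the inequality in (i) on all intervals of some fixed length. This
leads to the following problem.

\begin{prob}
Given $\alpha\ge 1$, what is the infimum of the numbers $\theta>0$ for which some
basis satisfies the inequality in (i) on all intervals $I\subset[0,x]$ with
$|I|\ge(\log x)^{\theta}$?
\end{prob}

The second question is due to Erd\H{o}s (see \cite{B}). Our proof depends on
quadratic equations and does not answer it.

\begin{prob}
For $h\ge 3$, is there an asymptotic basis of order $h$ whose $h$-fold
representation function is bounded in square mean?
\end{prob}

Section 2 collects the probabilistic inequalities we need, Section 3 contains
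the algebraic ingredient, and Section 4 proves the theorem.

\section{Probabilistic tools}

We write $\PP$ for probability and $\EE$ for expectation. Our first tool is a
weak form of Bennett's inequality.

\begin{lem}[Bennett]
Let $Y_{1},\dots,Y_{n}$ be independent random variables with $0\le Y_{i}\le b$,
$\sum_{i}\EE(Y_{i})\le M$ and $\sum_{i}\EE(Y_{i}^{2})\le V$. Then for every $u>0$,
\[
\PP\Big(\sum_{i}Y_{i}\ge M+u\Big)\le\Big(\frac{eV}{bu}\Big)^{u/b}.
\]
\end{lem}

\noindent This follows from Theorem 2.9 in \cite{BLM} and the inequality
$(1+y)\log(1+y)-y\ge y\log(y/e)$.

The next lemma is a variant of the disjointness lemma of Erd\H{o}s and Tetali
\cite{ETe} and of the deletion method for upper tails (see \cite{JR}). We include
the proof.

\begin{lem}
Let $I$ and $Q$ be nonempty finite sets and let $T_{q}$ $(q\in Q)$ be independent
random subsets of $I$. Suppose that $|T_{q}|\le\Lambda$ always holds, and that
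$\sum_{q}\PP(m\in T_{q})\le\nu$ for every $m\in I$, where $\nu>0$. For a positive
integer $t$, let $Z_{t}$ be the number of $m\in I$ lying in at least $t$ of the
sets $T_{q}$, and put $M=|I|\nu^{t}/t!$. Then $\EE(Z_{t})\le M$, and for every
positive integer $s$,
\[
\PP(Z_{t}\ge 2M+st\Lambda)\le 2^{-s}.
\]
\end{lem}

\begin{proof}
Call a pair $(m,W)$ a witness if $m\in I$, $W\subset Q$, $|W|=t$ and $m\in T_{q}$
for all $q\in W$. The expected number of witnesses is at most $M$, which gives
the first claim. Let $N$ be the number of sequences
$(m_{1},W_{1}),\dots,(m_{s},W_{s})$ of witnesses with $W_{1},\dots,W_{s}$ pairwise
disjoint. By independence, $\EE(N)\le M^{s}$.

Suppose that $Z_{t}\ge 2M+st\Lambda$ and that $i<s$ terms of such a sequence have
been chosen. The sets $T_{q}$ with $q\in W_{1}\cup\dots\cup W_{i}$ cover at most
$it\Lambda$ elements. Every other element counted by $Z_{t}$ has a witness which
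can serve as the next term. Hence $N\ge(2M)^{s}$, and Markov's inequality gives
the second claim.
\end{proof}

\begin{lem}[Borel--Cantelli]
If the probabilities of a sequence of events have a finite sum, then almost
surely only finitely many of the events occur.
\end{lem}

\section{An auxiliary tool}

From now on $f\ll g$ means $f=O(g)$. For a prime $p$, define the bijection
\[
\varphi_{p}:\F_{p}^{2}\to\{0,1,\dots,p^{2}-1\},\qquad \varphi_{p}(u,v)=u+pv,
\]
where $u$ and $v$ are represented by integers in $[0,p)$. For
$z,z'\in\F_{p}^{2}$ there are $\varepsilon_{1},\varepsilon_{2}\in\{0,1\}$ with
\begin{equation}\label{carry}
\varphi_{p}(z)+\varphi_{p}(z')=\varphi_{p}(z+z')+\varepsilon_{1}p+\varepsilon_{2}p^{2}.
\end{equation}
The set in the following lemma is Ruzsa's union of three parabolas \cite{R}, with
the coefficients used by Chen \cite{C1}, and part (i) is their result. Parts (iv)
and (v) rest on the usual counting of sums for Sidon sets.

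\begin{lem}
For every prime $p\ge 11$ there is a set $Q_{p}\subset\F_{p}^{2}$ with
$|Q_{p}|\le 3p$ such that the following statements hold.
\begin{itemize}
\item[(i)] Every element of $\F_{p}^{2}$ has at least $1$ and at most $18$
representations $q+q'$ with $q,q'\in Q_{p}$.
\item[(ii)] Let $U\subset\F_{p}^{2}$, let $\xi$ be uniformly distributed in
$\F_{p}^{2}$, and put $Z=|U\cap(Q_{p}+\xi)|$. Then
\[
\EE(Z)\le\frac{3|U|}{p},\qquad \EE(Z(Z-1))\le\frac{18|U|^{2}}{p^{2}}.
\]
\end{itemize}
In the remaining parts, $P=\varphi_{p}(Q_{p}+w)$ with an arbitrary
$w\in\F_{p}^{2}$.
\begin{itemize}
\item[(iii)] For every $n$, the congruence $y_{1}+y_{2}\equiv n\pmod{p^{2}}$ has
at most $36$ solutions with $y_{1},y_{2}\in P$.
\item[(iv)] In an arithmetic progression of $\ell\le p^{2}$ integers whose
difference is coprime to $p$, at most $9\sqrt{\ell}$ terms are congruent modulo
$p^{2}$ to an element of $P$.
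\item[(v)] Let $\pi$ be a prime with $11\le\pi<p$, let
$P'=\varphi_{\pi}(Q_{\pi}+w')$ with $w'\in\F_{\pi}^{2}$, and let $J$ be an
interval with $|J|=H$. The number of integer pairs $(y,y')$ with
\[
y\in P,\qquad 0\le y'<\pi^{2},\qquad p^{2}y+\pi^{2}y'\in J
\]
is at most $24H^{3/4}$. At most $72H^{1/2}$ of these pairs have $y'\in P'$.
\end{itemize}
\end{lem}

\subsection{Proof of Lemma 4}

There are at least five quadratic nonresidues modulo $p$, so we can fix a
nonresidue $m\notin\{-1,-3,-1/3\}$. Put
\[
\kappa_{1}=m+1,\quad \kappa_{2}=m(m+1),\quad \kappa_{3}=2m,\qquad
Q_{p}=\{(u,\kappa_{i}u^{2}): u\in\F_{p},\ 1\le i\le 3\}.
\]
The $\kappa_{i}$ are distinct, and all the sums $\kappa_{i}+\kappa_{j}$ are
nonzero.

The representations of $(a,b)$ as a sum correspond to the solutions $u$ of the
nine quadratic equations $\kappa_{i}u^{2}+\kappa_{j}(a-u)^{2}=b$, so there are at
most $18$. One quarter of the discriminant equals
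$(\kappa_{i}+\kappa_{j})b-\kappa_{i}\kappa_{j}a^{2}$. This is
$(m+1)^{2}(b-ma^{2})$ for $(i,j)=(1,2)$, and $4m(b-ma^{2})$ for $(i,j)=(3,3)$. One
of these two values is a square, possibly zero. This gives (i).

Next let $(a,b)\ne(0,0)$. The equation $\kappa_{i}u^{2}-\kappa_{j}(u-a)^{2}=b$ has
at most two solutions if $i\ne j$, and at most one if $i=j$. Thus a nonzero
element has at most $18$ representations as a difference of elements of $Q_{p}$.
It follows that two distinct points both lie in $Q_{p}+\xi$ with probability at
most $18/p^{2}$. A single point does so with probability at most $3/p$, and (ii)
follows.

In (iii), write $y_{i}=\varphi_{p}(z_{i})$. By (\ref{carry}), the number $n$ and
the value of $\varepsilon_{1}$ determine $z_{1}+z_{2}$. Hence (iii) follows from
(i).

In (iv), the terms of the progression are distinct modulo $p^{2}$, and their
pairwise sums take fewer than $2\ell$ values. If $N$ is the number of terms in
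question, then $N^{2}\le 36\cdot 2\ell$ by (iii). This gives (iv).

For (v), let $(u,u')$ be the sum of two of the pairs in question. Then
$0\le u'<2p^{2}$ and $p^{2}u+\pi^{2}u'\in J+J$. The value of $p^{2}u+\pi^{2}u'$
determines $u'$ modulo $p^{2}$, so there are at most $4H$ possibilities for
$(u,u')$. By (iii), each of them is a sum of two elements of $P\times P'$ in at
most $36^{2}$ ways. So the number of pairs with $y'\in P'$ is at most
$(36^{2}\cdot 4H)^{1/2}=72H^{1/2}$.

It remains to bound the total number $N$ of pairs. If $H\le\pi^{2}$, then $y$
determines $y'$. Each $(u,u')$ then arises in at most $36$ ways, and
$N\le 12H^{1/2}$. If $\pi^{2}<H\le\pi^{4}$, we cut $J$ into at most $2H/\pi^{2}$
intervals of length at most $\pi^{2}$ and obtain $N\le 24H/\pi\le 24H^{3/4}$.
Finally, let $H>\pi^{4}$. For a fixed $y'$, the number $y$ is confined to at most
$H/p^{2}+1$ consecutive integers in $[0,p^{2})$. By (iv),
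\[
N\le 9\pi^{2}\Big(\frac{H^{1/2}}{p}+1\Big)\le 9(\pi H^{1/2}+\pi^{2})\le 18H^{3/4}.
\]
This proves Lemma 4.

\section{Proof of Theorem 1}

\subsection{Outline of the proof}

The basis will be a union of finite sets $A_{k}$, one for each scale. Up to
boundedly many translations, the elements of $A_{k}$ have two digits in base
$p_{k}^{2}$, each taken from a copy of the set in Lemma 4. Digitwise products of
Ruzsa's sets were used by Jain, Pham, Sawhney and Zakharov \cite{JPSZ}. Here we
translate the set of upper digits by a random vector, chosen independently for
each value of the lower digit. The sums within one scale remain under control for
every choice of these vectors, and we gain enough independence to estimate the
sums of elements from different scales.

By Bertrand's postulate, we can fix primes with $p_{1}=11$ and
\[
2p_{k}<p_{k+1}<4p_{k}\qquad(k\ge 1).
\]
We abbreviate $Q_{p_{k}}$ and $\varphi_{p_{k}}$ to $Q^{(k)}$ and $\varphi^{(k)}$.
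Let $\xi_{k,q}$ $(k\ge 1,\ q\in Q^{(k)})$ be independent random variables, with
$\xi_{k,q}$ uniformly distributed in $\F_{p_{k}}^{2}$. For $q\in Q^{(k)}$ and
$w\in\F_{p_{k}}^{2}$ put
\[
E_{k}(q,w)=\{\varphi^{(k)}(q)+p_{k}^{2}\varphi^{(k)}(z): z\in Q^{(k)}+w\},\qquad
E_{k}=\bigcup_{q\in Q^{(k)}}E_{k}(q,\xi_{k,q}).
\]
Then $E_{k}\subset[0,p_{k}^{4})$. To deal with carries, put
\[
D_{k}=\Big\{\sum_{i=1}^{4}\varepsilon_{i}p_{k}^{i}:\varepsilon_{i}\in\{0,1\}\Big\},
\qquad
S_{k}=\{p_{k}^{4}\}\cup\{ip_{k}^{4}-d: 3\le i\le 1022,\ d\in D_{k}\}.
\]
We have $D_{k}\subset[0,2p_{k}^{4})$ and $|S_{k}|\le L$, where $L=2^{14}$. Define
\[
A_{0}=\{0,1,\dots,4p_{1}^{4}\},\qquad A_{k}=E_{k}+S_{k}\quad(k\ge 1),\qquad
A=\bigcup_{k\ge 0}A_{k}.
\]
For $k\ge 1$ we have $A_{k}\subset[p_{k}^{4},1023p_{k}^{4})$. We also write
$B_{k}=A_{1}\cup\dots\cup A_{k-1}$.

First we check that $A$ is always a basis. Let $p=p_{k}$ and
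$\varphi=\varphi^{(k)}$. If $g=\varphi(q)+p^{2}\varphi(z)$ and
$g'=\varphi(q')+p^{2}\varphi(z')$, then (\ref{carry}) gives
\begin{equation}\label{sum}
g+g'=\varphi(q+q')+p^{2}\varphi(z+z')+d\qquad\text{for some }d\in D_{k}.
\end{equation}
An integer $n\in[4p^{4},1024p^{4})$ can be written as
$n=(i+1)p^{4}+\varphi(v)+p^{2}\varphi(v')$ with $3\le i\le 1022$ and
$v,v'\in\F_{p}^{2}$. By Lemma 4(i), we can choose $q,q'\in Q^{(k)}$ with $q+q'=v$,
and then $z\in Q^{(k)}+\xi_{k,q}$ and $z'\in Q^{(k)}+\xi_{k,q'}$ with $z+z'=v'$.
By (\ref{sum}),
\[
n=(g+p^{4})+(g'+ip^{4}-d)\in A_{k}+A_{k}.
\]
Since $4p_{k+1}^{4}<1024p_{k}^{4}$ and $A_{0}\subset A_{0}+A_{0}$, we get
$A+A=\mathbb{N}$.

Now we bound $r_{A}(n)$ from above. Call an index $k\ge 1$ relevant for $n$ if
$p_{k}^{4}\le n<2046p_{k}^{4}$. As $p_{k+3}^{4}>4096p_{k}^{4}$, at most three
indices are relevant for a given $n$. Suppose that $n=a+a'$ with
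$a,a'\in A\setminus A_{0}$, and let $k$ be the largest index for which $A_{k}$
contains $a$ or $a'$. Then $k$ is relevant for $n$. Hence every representation
falls under one of the following cases.

\medskip
\noindent\textbf{Case 1.} One summand lies in $A_{0}$. There are at most
$2|A_{0}|$ such representations.

\medskip
\noindent\textbf{Case 2.} Both summands lie in $A_{k}$ for a relevant $k$. Fix
$k$, the two shifts from $S_{k}$, and the number $d$ in (\ref{sum}). Then $q+q'$
and $z+z'$ are determined. By Lemma 4(i) there are at most $18$ choices of
$(q,q')$, and for each of them at most $18$ choices of $(z,z')$. So there are at
most $3\cdot L^{2}\cdot 16\cdot 18^{2}$ such representations.

\medskip
\noindent\textbf{Case 3.} One summand lies in $A_{k}$ and the other in $B_{k}$,
for a relevant $k$. For an integer $m$ put
\[
X_{k}(m)=|\{g\in E_{k}: m-g\in B_{k}\}|.
\]
For a given $k$, the number of these representations is at most
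$2\sum_{s\in S_{k}}X_{k}(n-s)$.

\medskip
Altogether, with an absolute constant $C_{0}$,
\begin{equation}\label{split}
r_{A}(n)\le C_{0}+6L\max\{X_{k}(n-s): k\text{ is relevant for }n,\ s\in S_{k}\},
\end{equation}
where an empty maximum is $0$. Since $B_{k}\subset[0,64p_{k}^{4})$, the function
$X_{k}$ vanishes outside $[0,65p_{k}^{4})$.

We estimate $X_{k}$ in two steps. The first concerns the distribution of $B_{k}$.
Put
\[
\lambda_{k}=\frac{\log p_{k}}{\log\log p_{k}},\qquad C_{1}=4000L,\qquad \mu=3C_{1}.
\]

\begin{lem}
Let $p=p_{k}$. With probability $1-O(p^{-2})$, the following three statements
hold.
\begin{itemize}
\item[(i)] Every residue class modulo $p^{2}$ contains at most $C_{1}\lambda_{k}$
elements of $B_{k}$.
\item[(ii)] For every integer $m$, there are at most $C_{1}p$ elements
$b\in B_{k}$ such that $m-b$ is congruent modulo $p^{2}$ to an element of
$\varphi^{(k)}(Q^{(k)})$.
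\item[(iii)] For all $q\in Q^{(k)}$, $w\in\F_{p}^{2}$ and all intervals
$I\subset[0,65p^{4})$,
\[
|I\cap(E_{k}(q,w)+B_{k})|\le C_{1}|I|^{3/4}\log p.
\]
\end{itemize}
\end{lem}

In the second step we fix $B_{k}$ and use the variables $\xi_{k,q}$ to obtain the
following lemma.

\begin{lem}
There is an absolute constant $C_{2}$ such that almost surely, for all
sufficiently large $k$, the following two statements hold.
\begin{itemize}
\item[(i)] $X_{k}(m)\le 7C_{1}\lambda_{k}$ for every integer $m$.
\item[(ii)] For every interval $I$ and every positive integer $t$,
\[
|\{m\in I: X_{k}(m)\ge t\}|\le 2|I|\frac{\mu^{t}}{t!}+C_{2}|I|^{3/4}(\log p_{k})^{3}.
\]
\end{itemize}
\end{lem}

Let us deduce Theorem 1. Fix an outcome for which the conclusion of Lemma 6
holds; implied constants in this deduction may depend on it. Each $X_{k}$ is
bounded and has finite support. So both estimates of Lemma 6 hold for every
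$k\ge 1$, once $7C_{1}$ and $C_{2}$ are replaced by larger constants.

Let $x\ge 16$. If $k$ is relevant for some $n\le x$, then $p_{k}\le x$, and there
are $O(\log x)$ such indices $k$. By (\ref{split}) and Lemma 6(i),
\begin{equation}\label{max}
T:=\max_{n\le x}r_{A}(n)\ll\frac{\log x}{\log\log x}.
\end{equation}
Let $I\subset[0,x]$ be an interval, and let $I_{k}$ be the interval of those
$n\in I$ for which $k$ is relevant. Then $\sum_{k}|I_{k}|\le 3|I|$. Let
$t\ge 2C_{0}$ and $t'=\lceil t/(12L)\rceil$. If $n\in I$ and $r_{A}(n)\ge t$, then
by (\ref{split}) there are $k$ and $s\in S_{k}$ with $n\in I_{k}$ and
$X_{k}(n-s)\ge t'$. We apply Lemma 6(ii) to each of the intervals $I_{k}-s$. By
Stirling's formula, $\mu^{t'}/t'!\ll t^{-\delta t}$ with $\delta=1/(13L)$. Hence
\begin{equation}\label{tail}
|\{n\in I: r_{A}(n)\ge t\}|\ll|I|\,t^{-\delta t}+|I|^{3/4}(\log x)^{4}.
\end{equation}
For $1\le t<2C_{0}$ this estimate is trivial.

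Multiplying (\ref{tail}) by $t^{\alpha}-(t-1)^{\alpha}$ and summing over
$1\le t\le T$, we get
\[
\sum_{n\in I}r_{A}(n)^{\alpha}\ll_{\alpha}|I|+|I|^{3/4}(\log x)^{\alpha+4}.
\]
The right side is at most $2|I|$ if $|I|\ge(\log x)^{4\alpha+16}$. This proves
part (i) of the theorem.

For part (ii) we may assume that $x\ge 16$ and $t\le T$. Then $t\log t\ll\log x$
by (\ref{max}), so $x^{-1/5}\le t^{-ct}$ for a sufficiently small constant
$c\in(0,\delta]$. Taking $I=[0,x]\cap\mathbb{N}$ in (\ref{tail}) gives
\[
|\{n\le x: r_{A}(n)\ge t\}|\ll x\,t^{-\delta t}+x^{4/5}\ll x\,t^{-ct},
\]
as required. It remains to prove Lemmas 5 and 6.

\subsection{Proof of Lemma 5}

We may assume that $k$ is large. We will use the inequalities
\[
\sum_{j<k}p_{j}<p,\qquad \sum_{j\ge 1}\frac{1}{p_{j}}<1,\qquad k<2\log p.
\]
In each part we bound the quantity in question by a sum of random variables
$Y_{j,q}$, where $1\le j<k$ and $q\in Q^{(j)}$. The variable $Y_{j,q}$ will depend
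only on $\xi_{j,q}$, so these variables are independent. There are fewer than
$3p$ of them.

\medskip
\noindent\textbf{Part (i).} Fix a residue $\rho$ modulo $p^{2}$, and put
\[
Y_{j,q}=|\{(g,s)\in E_{j}(q,\xi_{j,q})\times S_{j}: g+s\equiv\rho\pmod{p^{2}}\}|.
\]
The set $E_{j}(q,\xi_{j,q})$ lies in a progression with difference $p_{j}^{2}$ and
$p_{j}^{2}<p^{2}$ terms. Its elements are therefore distinct modulo $p^{2}$, and
$Y_{j,q}\le L$.

Fix $j$ and $s\in S_{j}$. The integers $g\in[0,p_{j}^{4})$ with
$g+s\equiv\rho\pmod{p^{2}}$ form a progression with difference $p^{2}$ and at most
$\lceil p_{j}^{4}/p^{2}\rceil\le p_{j}^{2}$ terms. By Lemma 4(iv) for the prime
$p_{j}$, at most $9(p_{j}^{2}/p+1)$ of them are congruent modulo $p_{j}^{2}$ to an
element of $\varphi^{(j)}(Q^{(j)})$. Only these can belong to $E_{j}$, and each
does so with probability at most $3/p_{j}$. Therefore
\[
\sum_{j,q}\EE(Y_{j,q})\le 27L\sum_{j<k}\Big(\frac{p_{j}}{p}+\frac{1}{p_{j}}\Big)\le 54L,
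\qquad \sum_{j,q}\EE(Y_{j,q}^{2})\le 54L^{2}.
\]
Lemma 1 with $b=L$ and $u=5L\lambda_{k}$ gives
\[
\PP\Big(\sum_{j,q}Y_{j,q}\ge C_{1}\lambda_{k}\Big)
\le\Big(\frac{54e}{5\lambda_{k}}\Big)^{5\lambda_{k}}=p^{-5+o(1)}.
\]
Summing over the $p^{2}$ residues, we see that (i) fails with probability
$O(p^{-2})$.

\medskip
\noindent\textbf{Part (ii).} Fix $m$ modulo $p^{2}$. Now let $Y_{j,q}$ count the
pairs $(g,s)\in E_{j}(q,\xi_{j,q})\times S_{j}$ for which $m-g-s$ is congruent
modulo $p^{2}$ to an element of $\varphi^{(k)}(Q^{(k)})$. Clearly
$Y_{j,q}\le 3Lp$. For fixed $j$ and $q$ we have
\[
Y_{j,q}=\sum_{s\in S_{j}}|U_{s}\cap(Q^{(j)}+\xi_{j,q})|,
\]
where $U_{s}$ is the set of $z\in\F_{p_{j}}^{2}$ for which
$m-s-\varphi^{(j)}(q)-p_{j}^{2}\varphi^{(j)}(z)$ satisfies the same congruence
condition. As $z$ varies, this expression runs through a progression with
difference $p_{j}^{2}$ and $p_{j}^{2}$ terms. So $|U_{s}|\le 9p_{j}$ by
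Lemma 4(iv) for the prime $p$. By Lemma 4(ii), each summand has expectation at
most $27$ and second moment at most $27+18\cdot 81=1485$. It follows that
\[
\sum_{j,q}\EE(Y_{j,q})\le 81Lp,\qquad \sum_{j,q}\EE(Y_{j,q}^{2})\le 4455L^{2}p.
\]
Lemma 1 with $b=3Lp$ and $u=12Lp$ gives
\[
\PP\Big(\sum_{j,q}Y_{j,q}\ge C_{1}p\Big)\le\Big(\frac{4455e}{36p}\Big)^{4}\ll p^{-4}.
\]
Summing over the $p^{2}$ residues $m$, we see that (ii) fails with probability
$O(p^{-2})$.

\medskip
\noindent\textbf{Part (iii).} Fix $q_{0}\in Q^{(k)}$, $w\in\F_{p}^{2}$ and an
interval $I$ with $|I|=H\ge 1$. Put
\[
Y_{j,q}=|\{(g,g',s)\in E_{k}(q_{0},w)\times E_{j}(q,\xi_{j,q})\times S_{j}:
g+g'+s\in I\}|.
\]
Fix $j$, $q$ and $s$, and write $g=\varphi^{(k)}(q_{0})+p^{2}y$ and
$g'=\varphi^{(j)}(q)+p_{j}^{2}y'$. The condition on $(g,g',s)$ says that
$p^{2}y+p_{j}^{2}y'$ lies in a fixed translate of $I$. We apply Lemma 4(v) with
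$\pi=p_{j}$. There are at most $24H^{3/4}$ candidate pairs $(y,y')$, and they do
not depend on $\xi_{j,q}$. Each candidate has
$y'\in\varphi^{(j)}(Q^{(j)}+\xi_{j,q})$ with probability at most $3/p_{j}$, and
this never happens for more than $72H^{1/2}$ candidates at once. Thus
\[
Y_{j,q}\le b:=72LH^{3/4},\qquad \EE(Y_{j,q})\le\frac{b}{p_{j}}.
\]
Consequently
\[
\sum_{j,q}\EE(Y_{j,q})\le 3bk\le M:=6b\log p,\qquad \sum_{j,q}\EE(Y_{j,q}^{2})\le bM.
\]
Since $(1+e^{2})M\le C_{1}H^{3/4}\log p$, Lemma 1 with $u=e^{2}M$ gives
\[
\PP\Big(\sum_{j,q}Y_{j,q}\ge C_{1}H^{3/4}\log p\Big)\le\exp(-6e^{2}\log p)\le p^{-44}.
\]
There are $O(p^{11})$ choices of $(q_{0},w,I)$, so (iii) also fails with
probability $O(p^{-2})$. This proves Lemma 5.

\subsection{Proof of Lemma 6}

Let $k$ be large, and write $p=p_{k}$, $\lambda=\lambda_{k}$, $Q=Q^{(k)}$ and
$\varphi=\varphi^{(k)}$. The statements of Lemma 5 depend only on the variables
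$\xi_{j,q}$ with $j<k$. We condition on any values of these variables for which
the three statements hold. We will show that (i) and (ii) then fail with
conditional probability $O(p^{-2})$, with an absolute implied constant. Since
$\sum_{k}p_{k}^{-2}$ converges, Lemma 6 will follow from Lemmas 5 and 3.

For an integer $m$ and $q\in Q$ put
\[
U_{q}(m)=\{z\in\F_{p}^{2}: m-\varphi(q)-p^{2}\varphi(z)\in B_{k}\},\qquad
R_{q}(m)=|U_{q}(m)\cap(Q+\xi_{k,q})|.
\]
Then $X_{k}(m)=\sum_{q}R_{q}(m)$. The sets $U_{q}(m)$ are fixed by the
conditioning, and distinct pairs $(q,z)$ with $z\in U_{q}(m)$ give distinct
elements of $B_{k}$. By parts (i) and (ii) of Lemma 5,
\[
|U_{q}(m)|\le C_{1}\lambda,\qquad \sum_{q\in Q}|U_{q}(m)|\le C_{1}p.
\]
Lemma 4(ii) now gives
\begin{equation}\label{one}
\sum_{q\in Q}\PP(R_{q}(m)\ge 1)\le\frac{3}{p}\sum_{q\in Q}|U_{q}(m)|\le\mu
\end{equation}
and
\begin{equation}\label{two}
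\sum_{q\in Q}\PP(R_{q}(m)\ge 2)\le\frac{9}{p^{2}}\sum_{q\in Q}|U_{q}(m)|^{2}
\le\eta:=\frac{9C_{1}^{2}\lambda}{p}.
\end{equation}
For $i=1,2$, let $N_{i}(m)$ be the number of $q\in Q$ with $R_{q}(m)\ge i$. As
$R_{q}(m)\le C_{1}\lambda$, we have
\begin{equation}\label{XN}
X_{k}(m)\le N_{1}(m)+C_{1}\lambda N_{2}(m).
\end{equation}

Let $I\subset[0,65p^{4})$ be a nonempty interval. For a fixed $i\in\{1,2\}$, the
sets
\[
T_{q}^{(i)}=\{m\in I: R_{q}(m)\ge i\}\qquad(q\in Q)
\]
are independent. The set $T_{q}^{(i)}$ is contained in
$I\cap(E_{k}(q,\xi_{k,q})+B_{k})$. By Lemma 5(iii), its size is at most
$\Lambda=C_{1}|I|^{3/4}\log p$ for every value of $\xi_{k,q}$. By (\ref{one}) and
(\ref{two}), Lemma 2 applies to these sets, with $\nu=\mu$ if $i=1$ and with
$\nu=\eta$ if $i=2$.

First take $I=[0,65p^{4})\cap\mathbb{N}$ and $t_{0}=\lceil 7\lambda\rceil$. By the
first claim of Lemma 2, the expected number of $m\in I$ with $N_{1}(m)\ge t_{0}$
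or $N_{2}(m)\ge 7$ is at most
\[
65p^{4}\Big(\frac{\mu^{t_{0}}}{t_{0}!}+\eta^{7}\Big)=p^{-3+o(1)}.
\]
So with probability $1-O(p^{-2})$ there is no such $m$. In that case (\ref{XN})
gives $X_{k}(m)\le 7\lambda+6C_{1}\lambda\le 7C_{1}\lambda$ for all $m$, which is
(i).

For (ii) it is now enough to consider nonempty intervals $I\subset[0,65p^{4})$ and
integers $t\le 7C_{1}\lambda$. There are $O(p^{8}\log p)$ such pairs $(I,t)$. By
(\ref{XN}), the inequality $X_{k}(m)\ge t$ implies that $N_{1}(m)\ge t$ or
$N_{2}(m)\ge 1$. We apply the second claim of Lemma 2 to both families, with
$s=\lceil 20\log p\rceil$. With probability $1-O(p^{-13})$,
\[
|\{m\in I: X_{k}(m)\ge t\}|\le 2|I|\frac{\mu^{t}}{t!}+st\Lambda+2|I|\eta+s\Lambda.
\]
Here $st\Lambda+s\Lambda\ll|I|^{3/4}(\log p)^{3}$. Moreover
$|I|\eta\ll|I|^{3/4}\log p$, because $|I|^{1/4}\ll p$. Summing the failure
probabilities over all pairs $(I,t)$, we obtain (ii) with probability
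$1-O(p^{-2})$. This proves Lemma 6, and with it Theorem 1.

\end{document}
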